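# The size of EPPA-witnesses for metric spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aranda et al. proved that the classes $\mathcal A^\delta_{K,C}$ of metric spaces have the extension property for partial automorphisms (EPPA). We show that, for all acceptable parameters, the smallest witness for an $n$-point space has $2^{n^{\Theta(\delta)}}$ points in the worst case. The upper bound replaces a tower of exponentials whose height grows with $\delta$. We also show that some $n$-point metric spaces need doubly exponential witnesses, and we improve both known bounds for $K_r$-free graphs.

## 1. Introduction

Integers $\delta,K,C$ are *acceptable* if $\delta\ge2$, $1\le K\le\delta$ and $2\delta+K<C\le3\delta+1$. The class $\mathcal A=\mathcal A^\delta_{K,C}$ consists of the finite metric spaces with nonzero distances in $\{1,\dots,\delta\}$ in which every triangle has perimeter less than $C$ and every odd perimeter is at least $2K+1$. It is an amalgamation class [4].

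A finite structure $B$ containing $A$ is a *witness* for $A$ if every isomorphism $p$ between substructures of $A$ extends to an automorphism $\tilde p$ of $B$. It is *coherent* if one can arrange that $\widetilde{qp}=\tilde q\tilde p$ whenever $\operatorname{ran}p=\operatorname{dom}q$.

For a class $\mathcal C$, let $\operatorname{eppa}_{\mathcal C}(n)$ be the least $N$ such that every member with at most $n$ points has a witness in $\mathcal C$ with at most $N$ points. Define $\operatorname{ceppa}_{\mathcal C}(n)$ in the same way using coherent witnesses. Logarithms are to base 2.

### Previous results

Theorem 1.1 of [1] says that $\operatorname{eppa}_{\mathcal A}(n)$ is finite. Coherence was proved in [2], and EPPA was decided for all of Cherlin's catalogue of metrically homogeneous graphs in [2, 6, 13]. EPPA for all finite metric spaces is due to Solecki [15] and Vershik [16]. To my knowledge, the best bounds on the size of witnesses were the following.

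- The construction of Hubička, Konečný and Nešetřil [11] for metric spaces uses one exponentiation for each length of forbidden cycle. It gives a tower whose height grows with the *aspect ratio*, the largest distance divided by the smallest nonzero one. Their general construction [12] likewise gives a tower of height growing with $\delta$ for $\mathcal A^\delta_{K,C}$.
- For graphs, that is, for $\mathcal A^2_{1,7}$, one has $\Omega(2^n/\sqrt n)\le\operatorname{eppa}(n)\le n2^{n-1}$ [3, 6]. No superexponential lower bound was known for any $\mathcal A^\delta_{K,C}$ or for arbitrary metric spaces.
- For $K_r$-free graphs, Bradley-Williams, Cameron, Hubička and Konečný record a doubly exponential upper bound and the lower bound $\Omega(2^n/\sqrt n)$. They pose the problem of bounding these witnesses [3, Problem 4.21].

### New results

Put
$$
k=k(\delta,K,C)=\begin{cases}2\delta-1&\text{if }C=2\delta+2,\\ \max(\delta,2K-1)&\text{otherwise.}\end{cases}
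$$
Thus $\delta\le k<2\delta$.

**Theorem 1.** *For all acceptable parameters and all $n\ge4k$,*
$$
\Big(\frac n{2k}\Big)^{\lfloor k/2\rfloor}\le\log\operatorname{eppa}_{\mathcal A}(n)\le\log\operatorname{ceppa}_{\mathcal A}(n)\le3k^{2k}n^{k-1}.
$$
*If $k$ is odd, the lower bound can be multiplied by $\log(n/2k)$. In particular, for $n\ge16\delta^2$,*
$$
2^{n^{\delta/6}}\le\operatorname{eppa}_{\mathcal A}(n)\le\operatorname{ceppa}_{\mathcal A}(n)\le2^{n^{4\delta}}.
$$

**Theorem 2.** *In the class of all finite metric spaces with real distances:*

1. *Every space with $n\ge2$ points and aspect ratio at most an integer $\Phi\ge2$ has a coherent witness with at most $2^{(\Phi n^3)^\Phi}$ points.*
2. *For $n\ge10$, some space with at most $n$ points and integer distances at most $n/5$ has no witness with fewer than $2^{2^{\lfloor n/5\rfloor}}$ points.*

So for aspect ratio at most $n$, the worst case lies between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n\log n)}}$.

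**Theorem 3.** *For fixed $r\ge3$, the class of $K_r$-free graphs satisfies*
$$2^{\Omega(n\log n)}\le\operatorname{eppa}(n)\le2^{O(n^{r-1})}.$$

The upper bounds in Theorems 1 and 2 come from a quantitative version, for forbidden cycles, of the Herwig–Lascar theorem [8]. We prove it from scratch as Theorem 6.

The exponent of $n$ in Theorem 1 is determined up to a factor of two. Its exact value remains open for $k\ge3$. We do not treat the Ramsey theorem of [1].

## 2. Closed walks and completions

Edge-labelled graphs are undirected and loopless, with at most one label on each pair. Metric spaces are regarded as complete edge-labelled graphs. Walks may repeat vertices and edges. The *word* of a walk is its sequence of labels.

Put $\rho=(C-1)/2$, so that $2\rho\ge2\delta+K$. In a *signed walk*, each step with label $\ell$ is declared either *short*, with weight $\ell$, or *long*, with weight $\rho-\ell$. All weights are positive. A signed walk is *even* or *odd* according to its number of long steps.

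Call a closed walk, or its word, *bad* if

- **(I)** it has an odd signing of total weight less than $\rho$, or
- **(II)** the sum of its labels is odd and less than $2K$.

Every word $(\ell,\ell')$ with $\ell\ne\ell'$ is bad, as one sees by declaring the larger label long.

The next lemma restates the magic completion of [1, 2] and the description of forbidden cycles in [10]. We include a short proof because we need the value of $k$.

**Lemma 4.**

1. *A bad word over $\{1,\dots,\delta\}$ has at most $k$ letters.*
2. *No member of $\mathcal A$ has a bad closed walk.*
3. *A finite $\{1,\dots,\delta\}$-labelled graph $G$ with no bad closed walk has a completion in $\mathcal A$, on the same vertex set, that is invariant under $\operatorname{Aut}(G)$.*

*Proof.* (1) A word of type (II) has at most $2K-1\le k$ letters. Suppose a signing as in (I) has $2s+1$ long steps and $r$ short steps. Then $(2s+1)(\rho-\delta)+r<\rho$, that is,
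$$s(C-1-2\delta)+r\le\delta-1.$$
Hence $2s+1+r\le\delta$ if $C\ge2\delta+3$, and $2s+1+r\le2\delta-1$ if $C=2\delta+2$.

(2) In a member of $\mathcal A$, an even signed walk from $u$ to $v$ has weight at least $d(u,v)$, and an odd one has weight at least $\rho-d(u,v)$. This follows by induction on the number of steps. Appending a long step to an odd walk uses the perimeter bound $2\rho$, and the other three cases use the triangle inequality. Taking $u=v$ excludes (I).

If a closed walk $x_1,\dots,x_t,x_1$ has odd label sum, then some triple $x_1,x_i,x_{i+1}$ has odd perimeter. Its points are therefore distinct, and its perimeter is at most the label sum. This excludes (II).

(3) Let $\mu=\max(K,\lceil\delta/2\rceil)$. Then $\delta\le2\mu\le2\rho-\delta$. For $u\ne v$, let $U(u,v)$ and $\rho-L(u,v)$ be the least weights of an even and of an odd signed walk from $u$ to $v$, respectively, with $\min\emptyset=\infty$. The finite values of $U$ and $L$ are integers, with $U\ge1$ and $L\le\delta$. The absence of (I) gives $L\le U$.

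Let $d(u,v)$ be the point of $[L(u,v),U(u,v)]$ closest to $\mu$. Thus $d=U$ where $d<\mu$, and $d=L$ where $d>\mu$. The function $d$ is invariant under $\operatorname{Aut}(G)$ and takes values in $\{1,\dots,\delta\}$. On an edge with label $\ell$ we have $U\le\ell\le L$, so $d=\ell$.

Consider a triangle with sides $a\le b\le c$, and index $L$ and $U$ by its sides. Concatenating walks gives
$$U_c\le U_a+U_b,\qquad L_b\ge L_c-U_a,\qquad U_a\le2\rho-L_b-L_c.$$
Each kind of forbidden triangle now leads to a contradiction.

- Suppose $a+b<c$. Then $a<\mu$, so $a=U_a$. If $c>\mu$, then $b\ge L_b\ge c-a$. If $c\le\mu$, then $b=U_b$ and $c\le U_c\le a+b$.
- Suppose $a+b+c>2\rho$. Then $b,c>\mu$, so $a\le U_a\le2\rho-b-c$.
- Suppose $a+b+c$ is odd and less than $2K$. By the triangle inequality, each side is less than $K\le\mu$, so it is the weight of an even signed walk. Two long steps weigh at least $K$, so these three walks have no long steps. Together they form a closed walk of type (II). ∎

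## 3. The upper bound

### 3.1. Excluding one cycle

Fix $t\ge2$. Let $T_t$ be the rooted tree whose nodes of depth $b$, for $0\le b\le t$, are the sequences $(c_1,\dots,c_b)$ with $c_i\in\{0,\dots,i-1\}$. It has $t!$ leaves. Its automorphisms are understood to fix the root. For a set $Z$ of leaves and a node $u$, let $Z[u]$ be the set of leaves in $Z$ that extend $u$.

Define $t$ relations between sets of leaves:

- For $1\le i<t$, write $Z\to_iZ'$ if $\emptyset\ne Z'[u]\subseteq Z[u]$ for every node $u$ of depth $i$ with $Z[u]\ne\emptyset$.
- Write $Z\to_tZ'$ if $Z'\ne\emptyset$ and $Z\cap Z'=\emptyset$.

These relations are invariant under $\operatorname{Aut}(T_t)$. By an *order* we mean a transitive relation $\prec$ on $\{1,\dots,t\}$ contained in the usual relation $<$.

**Lemma 5.** *There are no sets of leaves with*
$$Z_1\to_1Z_2\to_2\cdots\to_{t-1}Z_t\to_tZ_1.$$
*Moreover, to each order $\prec$ one can assign sets $Z_1^\prec,\dots,Z_t^\prec$ so that:*

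- **(a)** *if $i\prec i+1$, then $Z_i^\prec\to_iZ_{i+1}^\prec$;*
- **(b)** *if $1\not\prec t$, then $Z_t^\prec\to_tZ_1^\prec$;*
- **(c)** *if $\prec$ and $\prec'$ agree on $I\subseteq\{1,\dots,t\}$, then some $\gamma\in\operatorname{Aut}(T_t)$ satisfies $\gamma Z_i^\prec=Z_i^{\prec'}$ for all $i\in I$.*

*Proof.* Suppose the displayed sets exist. We find nodes $u_i$ of depth $i$ with $\emptyset\ne Z_i[u_i]\subseteq Z_1$. Let $u_1$ be the unique node of depth 1. Given $u_i$ with $i<t$, we have $\emptyset\ne Z_{i+1}[u_i]\subseteq Z_1$, so some child of $u_i$ serves as $u_{i+1}$. For $i=t$ this contradicts $Z_t\cap Z_1=\emptyset$.

Now fix $\prec$. We attach a set $\Sigma(u)\subseteq\{1,\dots,\operatorname{depth}u\}$ to each node, starting with $\emptyset$ at the root. For $u$ of depth $b-1$ and its child $uc$, put
$$g(u)=\max\big(\{0\}\cup\{a\in\Sigma(u):a\prec b\}\big),$$
$$\Sigma(uc)=\{a\in\Sigma(u):a\le c\}\cup\begin{cases}\{b\}&\text{if }c=g(u),\\ \emptyset&\text{otherwise.}\end{cases}$$
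If $\Sigma(u)$ is a $\prec$-chain, transitivity gives
$$a\le g(u)\iff a\prec b\qquad(a\in\Sigma(u)),\tag{1}$$
and then each $\Sigma(uc)$ is a chain. By induction, all the sets $\Sigma(u)$ are chains and (1) always holds.

Let $Z_i^\prec$ be the set of leaves $v$ with $i\in\Sigma(v)$. Explicitly,
$$(c_1,\dots,c_t)\in Z_i^\prec\iff c_i=g(c_1,\dots,c_{i-1})\ \text{ and }\ c_b\ge i\text{ for all }b>i.\tag{2}$$

(a) Let $u$ have depth $i$, with $Z_i^\prec[u]\ne\emptyset$. Then $i\in\Sigma(u)$, so $g(u)=i$. By (2), $Z_{i+1}^\prec[u]$ consists of the leaves extending $u$ with $c_{i+1}=i$ and $c_b\ge i+1$ for all $b>i+1$. This is a nonempty subset of $Z_i^\prec[u]$.

(b) No chain contains both $1$ and $t$, and $Z_1^\prec\ne\emptyset$ by (2).

(c) Let $\Sigma'$ and $g'$ be defined from $\prec'$. We construct $\gamma$ depth by depth so that $\Sigma(u)\cap I=\Sigma'(\gamma u)\cap I$. Suppose this holds for $u$ of depth $b-1$. Write $u'=\gamma u$, and call the common set $V$.

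If $b\notin I$, put $\gamma(uc)=u'c$. This preserves the required equality.

If $b\in I$, put $\gamma(uc)=u'\pi(c)$, where $\pi$ exchanges $g(u)$ with $g'(u')$ and fixes all other values. By (1), every $a\in V$ satisfies
$$a\le g(u)\iff a\prec b\iff a\prec'b\iff a\le g'(u').$$
So the same elements of $V$ lie in $\Sigma(uc)$ and in $\Sigma'(u'\pi(c))$. Also $b$ lies in the first set exactly when it lies in the second. ∎

### 3.2. Excluding all cycles

**Theorem 6.** *Let $A$ be a complete edge-labelled graph with $n$ vertices and labels in a finite set $D$. Suppose $A$ is contained in a possibly infinite edge-labelled graph $M$, and every partial automorphism of $A$ extends to an automorphism of $M$.*

*Let $\mathcal W$ be a set of words over $D$, of lengths between $2$ and $h$, none of which is the word of a closed walk in $M$. Assume that $\mathcal W$ contains $(\ell,\ell')$ or $(\ell',\ell)$ for all distinct $\ell,\ell'\in D$.*

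*Then $A$ has a coherent witness $G$, a $D$-labelled graph that need not be complete, such that no closed walk in $G$ has its word in $\mathcal W$, and*
$$\log|G|\le\log n+|\mathcal W|\,h^hn^{h-1}.$$

As in [6, 9, 11], the vertices of $G$ are old vertices decorated with extra data. The order-preserving extension used for coherence comes from [14].

*Proof.* A *test* is a tuple $\tau=(w;x_1,\dots,x_t)$, where $w=(\ell_1,\dots,\ell_t)\in\mathcal W$ and $x_1,\dots,x_t\in A$ are not necessarily distinct. Put $i\prec_\tau j$ if $i<j$ and $M$ has a walk from $x_i$ to $x_j$ with word $(\ell_i,\dots,\ell_{j-1})$. This is an order.

A *slot at $x$* is a pair $(\tau,i)$ with $x_i=x$. There are at most $|\mathcal W|hn^{h-1}$ slots at $x$.

**The graph.** The vertices of $G$ are the pairs $(x,f)$, where $x\in A$ and $f$ assigns to each slot $(\tau,i)$ at $x$ a set of leaves of the corresponding tree $T_t$. Since $h\cdot h!\le h^h$, the size bound holds.

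Join $(x,f)$ and $(y,f')$ with label $\ell$ if $x\ne y$ and the following hold for every test $\tau$ and every $i$ with $\ell_i=\ell$, reading indices modulo $t$:

- if $(x_i,x_{i+1})=(x,y)$, then $f(\tau,i)\to_if'(\tau,i+1)$;
- if $(x_i,x_{i+1})=(y,x)$, then $f'(\tau,i)\to_if(\tau,i+1)$.

Suppose $(x_1,f_1),\dots,(x_t,f_t)$ is a closed walk with word $w\in\mathcal W$. For $\tau=(w;x_1,\dots,x_t)$, the sets $Z_i=f_i(\tau,i)$ contradict Lemma 5. So there is no such walk. Applying this to words of length 2 shows that no pair receives two labels.

**The embedding.** Send $x\in A$ to $(x,f_x)$, where $f_x(\tau,i)=Z_i^{\prec_\tau}$. Suppose a test has $d(x_i,x_{i+1})=\ell_i$. If $i<t$, then $i\prec_\tau i+1$. If $i=t$, then $1\not\prec_\tau t$, since otherwise $M$ would have a closed walk with word $w$. By Lemma 5(a) and (b), the map preserves all labels. Since $A$ is complete, it is an embedding.

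**The automorphisms.** For each $t$ and each $I\subseteq\{1,\dots,t\}$, choose a representative of every $\operatorname{Aut}(T_t)$-orbit of $I$-indexed families of sets of leaves. For each order $\prec$, choose $\eta(\prec,I)\in\operatorname{Aut}(T_t)$ taking $(Z_i^\prec)_{i\in I}$ to the representative of its orbit. Also fix a linear ordering of $A$.

Let $p$ be a partial automorphism of $A$. Extend it to a permutation $\bar p$ of $A$ by the increasing bijection $A\setminus\operatorname{dom}p\to A\setminus\operatorname{ran}p$. Then $\bar p$ permutes the tests, leaving their words unchanged.

For a test $\tau$, put $I=\{i:x_i\in\operatorname{dom}p\}$. Since $p$ extends to an automorphism of $M$, the orders $\prec_\tau$ and $\prec_{\bar p\tau}$ agree on $I$. By Lemma 5(c),
$$\gamma^p_\tau=\eta(\prec_{\bar p\tau},I)^{-1}\eta(\prec_\tau,I)$$
takes $Z_i^{\prec_\tau}$ to $Z_i^{\prec_{\bar p\tau}}$ for every $i\in I$. Define
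$$\tilde p(x,f)=(\bar px,f^*),\qquad f^*(\bar p\tau,i)=\gamma^p_\tau f(\tau,i).$$
This is an automorphism of $G$, because the relations $\to_i$ are invariant. It sends $(x,f_x)$ to $(px,f_{px})$ for $x\in\operatorname{dom}p$.

Finally, let $\operatorname{ran}p=\operatorname{dom}q$. Then $\overline{qp}=\bar q\bar p$, and the pairs $(p,\tau)$, $(q,\bar p\tau)$ and $(qp,\tau)$ give the same set $I$. Hence $\gamma^{qp}_\tau=\gamma^q_{\bar p\tau}\gamma^p_\tau$, and so $\widetilde{qp}=\tilde q\tilde p$. ∎

**Proof of the upper bound in Theorem 1.** Let $M$ be the Fraïssé limit of $\mathcal A$, let $D=\{1,\dots,\delta\}$, and let $\mathcal W$ be the set of bad words with at least two letters. By Lemma 4(1) and (2), Theorem 6 applies with $h=k$ and $|\mathcal W|\le2\delta^k\le2k^k$. By Lemma 4(3), the resulting graph completes to a coherent witness $B\in\mathcal A$. Its size satisfies
$$\log|B|\le\log n+2k^{2k}n^{k-1}\le3k^{2k}n^{k-1}.\qquad∎$$

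## 4. The lower bound

**Proposition 7.** *Let $m\ge2$ and $j=\lfloor k/2\rfloor$. There is $A\in\mathcal A$ with fewer than $k(m+1)$ points such that every witness $B\in\mathcal A$ for $A$ satisfies*
$$|B|\ge\binom{m^j+m^{k-j}}{m^j}.$$

For $k=2$ this is the bound of [3] for graphs. In general, subsets of $A$ will encode two counters in base $m$. Counting points of $B$ in a prescribed position relative to these subsets gives Pascal's recurrence as an inequality.

### 4.1. An auxiliary graph

Define a graph $H$ as follows. Start with a path $v_1,\dots,v_{k-1}$, the *spine*. Add a set $O$ of further vertices. Each $x\in O$ has a *level* $\lambda(x)\in\{1,\dots,k-1\}$ and is adjacent to $v_{\lambda(x)}$. The set $O$ is the disjoint union of:

- sets $Q_i$ for $1\le i\le j$ and $R_i$ for $j\le i\le k-1$, each consisting of $m$ vertices of level $i$;
- vertices $q_i$ of level $i$, for $1\le i<j$, with $q_i$ adjacent to all of $Q_{i+1}$;
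- vertices $r_i$ of level $i$, for $j<i\le k-1$, with $r_i$ adjacent to all of $R_{i-1}$.

There are no other edges, and $|O|=km+k-2$. The graph is bipartite: colour $v_i$ by the parity of $i$, and $x\in O$ by the parity of $\lambda(x)+1$.

For distinct $x,y\in O$ we have
$$d_H(x,y)\le|\lambda(x)-\lambda(y)|+2,\quad\text{with equality if }x,y\text{ are nonadjacent.}\tag{3}$$
The spine gives the inequality. For the equality, give $v_i$ level $i$. A path meeting the spine uses at least two edges that keep the level, and every other edge changes the level by at most one. A path avoiding the spine stays in a single star, whose nonadjacent vertices have equal levels.

Thus distances in $(O,d_H)$ are at most $k$, and perimeters are even and at most $2k+2$.

### 4.2. The space $A$

Put $N=k+2$. Define a relabelling $\theta$ and labels $e=\theta(1)$ and $e'$ by the following table.

| Case | $k$ | $\theta(s)$ | $e$ | $e'$ |
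|---|---|---|---|---|
| 1. $C\ge2\delta+3$ and $2K-1\le\delta$ | $\delta$ | $s$ | $1$ | $\delta$ |
| 2. $C\ge2\delta+3$ and $2K-1>\delta$ | $2K-1$ | $\min(s,N-s)$ | $1$ | $1$ |
| 3. $C=2\delta+2$, so $K=1$ | $2\delta-1$ | half of the even one of $s$ and $N-s$ | $\delta$ | $\delta$ |

In each case $\theta$ maps $\{1,\dots,k\}$ into $\{1,\dots,\delta\}$.

**Claim.** $(O,\theta\circ d_H)\in\mathcal A$.

*Proof.* Case 1 is immediate. For the other cases, call a triple *good* if it satisfies the three triangle inequalities and its sum is even and at most $2N$. Every triangle of $(O,d_H)$ is good. Applying $s\mapsto N-s$ to two entries permutes these four inequalities and preserves the parity of the sum. In Cases 2 and 3 it also leaves the $\theta$-values unchanged.

In Case 2 we have $N=2K+1$, and we may assume that the good triple $(a,b,c)$ has $a,b\le K$. If $c\le K$, its image is itself, which is metric with even perimeter. Otherwise its image $(a,b,N-c)$ has entries at most $K$ and perimeter at least $2K+1$, so it is again metric. In both situations the perimeter is at most $3K<C$.

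In Case 3 we have $N=2\delta+1$, and we may assume that all three entries are even. The image is half of a good triple, so it is metric with perimeter at most $N<C$. ∎

By (3), the new distances inside $Q_1$ and inside $R_{k-1}$ equal $\theta(2)$, and the distances between these two sets equal $\theta(k)$. Extend $Q_1\cup R_{k-1}$ by a point $z_0$ at distance $e$ from all of $Q_1$ and distance $e'$ from all of $R_{k-1}$. The new triangles are:

- $(1,1,2)$, $(\delta,\delta,2)$ and $(1,\delta,\delta)$ in Case 1;
- $(1,1,2)$ in Case 2;
- $(\delta,\delta,1)$ in Case 3.

All of them are allowed. Amalgamating this extension with $O$ over $Q_1\cup R_{k-1}$ gives a space $A=O\cup\{z_0\}\in\mathcal A$ with fewer than $k(m+1)$ points.

The $k$-letter word $(e,\dots,e,e')$ is bad. In Case 1, declare only the last step long. In Case 2, the word has type (II). In Case 3, declare all steps long. So, by Lemma 4(2), a witness $B\in\mathcal A$ satisfies:
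$$B\text{ has no closed walk with the }k\text{-letter word }(e,\dots,e,e').\tag{4}$$
The rest of the proof uses only (4) and the fact that $B$ is a witness for $A$.

### 4.3. Two counters

For $x\in O$, let $S(x)$ be the set of points of $B$ joined to $x$ by a walk of exactly $\lambda(x)$ steps, all labelled $e$. Edges of $H$ inside $O$ have label $e$, so
$$S(q_i)\subseteq S(x)\quad(x\in Q_{i+1}),\qquad S(y)\subseteq S(r_i)\quad(y\in R_{i-1}).\tag{5}$$

Call $(X,Y)$ *admissible* if $X$ and $Y$ are disjoint subsets of $O$ and $X\cup Y$ is independent in $H$. Put
$$F(X,Y)=\big|\{z\in B:\ z\in S(x)\text{ for all }x\in X,\ \ z\notin S(y)\text{ for all }y\in Y\}\big|.$$

*For admissible pairs, $F(X,Y)$ depends only on how many points of each level lie in $X$ and in $Y$.* Indeed, if two admissible pairs have the same counts, there is a level-preserving bijection taking one pair to the other. By (3) it is a partial isometry of $A$. Its extension $\varphi\in\operatorname{Aut}(B)$ satisfies $\varphi(S(x))=S(\varphi(x))$ for all $x\in X\cup Y$.

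Let $\mathbf s=(s_1,\dots,s_j)$ and $\mathbf t=(t_j,\dots,t_{k-1})$ have entries in $\{0,\dots,m\}$. Let $X$ consist of $s_i$ points of each $Q_i$, and let $Y$ consist of $t_i$ points of each $R_i$. This pair is admissible, and we write $F(\mathbf s,\mathbf t)=F(X,Y)$. Clearly $F$ is nonincreasing in every entry. Write $\mathbf u_i$ for the unit vector at index $i$. There are four further properties.

**(i) Splitting.** If $s_j,t_j<m$, then
$$F(\mathbf s,\mathbf t)=F(\mathbf s+\mathbf u_j,\mathbf t)+F(\mathbf s,\mathbf t+\mathbf u_j).$$
To see this, choose $c\in Q_j\setminus X$ and split according to whether $z\in S(c)$. The pairs $(X\cup\{c\},Y)$ and $(X,Y\cup\{c\})$ are admissible and have the required level counts.

**(ii) Carrying in $\mathbf s$.** If $s_{i+1}=m$ and $s_i<m$, then
$$F(\mathbf s,\mathbf t)\ge F(\mathbf s-m\mathbf u_{i+1}+\mathbf u_i,\mathbf t).$$
Replace $Q_{i+1}\subseteq X$ by $q_i$. The pair stays admissible, because $Q_{i+1}$ is the whole neighbourhood of $q_i$ in $O$. By (5), the count does not increase.

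**(iii) Carrying in $\mathbf t$.** If $t_{i-1}=m$ and $t_i<m$, then
$$F(\mathbf s,\mathbf t)\ge F(\mathbf s,\mathbf t-m\mathbf u_{i-1}+\mathbf u_i).$$
Replace $R_{i-1}\subseteq Y$ by $r_i$ and use (5) in the same way.

**(iv) The final state.** We have $F(m\mathbf u_1,m\mathbf u_{k-1})\ge1$. Indeed, $z_0\in S(x)$ for all $x\in Q_1$ by construction, and $z_0\notin S(y)$ for all $y\in R_{k-1}$ by (4).

Put $a=m^j$ and $b=m^{k-j}$. Represent $0\le\alpha<a$ and $0\le\beta<b$ by their digits in base $m$:
$$\alpha=\sum_is_im^{j-i},\qquad\beta=\sum_it_im^{i-j}.$$
Represent $\alpha=a$ by $m\mathbf u_1$, and $\beta=b$ by $m\mathbf u_{k-1}$. Let $f(\alpha,\beta)$ be the corresponding value of $F$.

To increase a counter by one, add $\mathbf u_j$ and then carry as often as necessary. By (ii) and (iii), $f$ is therefore nonincreasing in each variable. By (iv), $f\ge1$ everywhere. By (i)–(iii),
$$f(\alpha,\beta)\ge f(\alpha+1,\beta)+f(\alpha,\beta+1)\qquad(\alpha<a,\ \beta<b).$$
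Downward induction gives
$$f(\alpha,\beta)\ge\binom{(a-\alpha)+(b-\beta)}{a-\alpha}.$$
Since $f(0,0)=|B|$, Proposition 7 follows. ∎

**End of the proof of Theorem 1.** For $n\ge4k$, take $m=\lfloor n/k\rfloor-1$, so that $m\ge n/2k\ge2$. Since $\binom{a+b}a\ge(1+b/a)^a$, Proposition 7 gives
$$\log|B|\ge\begin{cases}m^{j}&\text{if }k\text{ is even},\\ m^{j}\log(m+1)&\text{if }k\text{ is odd.}\end{cases}\tag{6}$$
These imply the stated lower bounds.

If $n\ge16\delta^2$, then $n/2k\ge\sqrt n$ and $k^2\le n$. Since $j\ge\delta/3$, the lower bound on the logarithm is at least $n^{\delta/6}$. The upper bound is at most $n^{2k}\le n^{4\delta}$. ∎

## 5. Real distances and $K_r$-free graphs

**Proof of Theorem 2.** (1) Let $M$ be the Urysohn space, and let $D$ be the set of nonzero distances of $A$. Let $\mathcal W$ consist of the words over $D$ of length $t\ge2$ with $\ell_1+\dots+\ell_{t-1}<\ell_t$. Such words have $t\le\Phi$, so $|\mathcal W|\le\Phi(n^2/2)^\Phi\le n^{2\Phi}$. Theorem 6 gives a coherent witness $G$ with
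$$\log|G|\le\log n+\Phi^\Phi n^{3\Phi-1}\le(\Phi n^3)^\Phi.$$
Give $G$ its weighted shortest-path distance, truncated at $\max D$. This metric is invariant under $\operatorname{Aut}(G)$. It agrees with the edge labels, because no closed walk has its word in $\mathcal W$.

(2) Use Case 1 of Section 4 with $\delta=k=\lfloor n/5\rfloor$, $K=1$, $C=3\delta+1$ and $m=4$. Every metric space $B$ satisfies (4), by the triangle inequality. So (6) holds for every metric witness, and it gives $\log|B|\ge2^k$ for both parities of $k$. ∎

**Proof of Theorem 3.** *Lower bound.* Triangle-free graphs form the class $\mathcal A^2_{2,7}$, with adjacency read as distance 1. Here $k=3$, so Theorem 1 gives the result for $r=3$.

For larger $r$, take a triangle-free graph $A$ and join it completely to a new clique $J$ of size $r-3$. The result is $K_r$-free. In any $K_r$-free witness for it, the common neighbourhood of $J$ is triangle-free. This neighbourhood is a witness for $A$, since each partial automorphism of $A$ can first be extended by the identity on $J$.

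*Upper bound.* Let $E$ be the disjoint union of all $K_r$-free graphs on $r$ vertices. Herwig [7] proved that every finite $K_r$-free graph has a $K_r$-free witness. Fix such a witness $W$ for $E$. It depends only on $r$.

Let $A$ be $K_r$-free with $n\ge r$ vertices. For each $r$-set $T\subseteq A$, fix an embedding $\iota_T\colon A[T]\to E$. The vertices of $B$ are the pairs $(x,f)$, where $x\in A$ and $f$ assigns a vertex of $W$ to each $r$-set containing $x$. Join $(x,f)$ and $(y,f')$ if $x\ne y$ and $f(T)$ is adjacent to $f'(T)$ for every $r$-set $T\supseteq\{x,y\}$.

The first coordinates of an $r$-clique in $B$ would form an $r$-set $T$, and evaluating at $T$ would give an $r$-clique in $W$. So $B$ is $K_r$-free. The map $x\mapsto(x,\,T\mapsto\iota_T(x))$ embeds $A$ in $B$ as an induced subgraph.

Extend a partial automorphism $p$ of $A$ to a permutation $\bar p$ of $A$. For each $T$, the map
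$$\iota_T(x)\mapsto\iota_{\bar pT}(px)\qquad(x\in T\cap\operatorname{dom}p)$$
is a partial automorphism of $E$, so it extends to some $\gamma_T\in\operatorname{Aut}(W)$. The map $(x,f)\mapsto(\bar px,f^*)$, where $f^*(\bar pT)=\gamma_Tf(T)$, is an automorphism of $B$ extending $p$. Finally,
$$|B|=n|W|^{\binom{n-1}{r-1}}=2^{O(n^{r-1})}.\qquad∎$$
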